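# Lighter Compact Objects in Entangled Relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare static spherical stars in entangled relativity and in general relativity analytically, for the on-shell matter Lagrangian $\mathcal L_m=-\rho$. The equation of state is arbitrary, apart from monotonicity, $P\le\rho$ and a mild condition at low density. Numerical solutions for one polytrope have indicated that compact objects are always heavier in entangled relativity. We prove that the mass which governs orbits and the Shapiro delay behaves in the opposite way. For every star of entangled relativity, general relativity has a strictly heavier star with a lower central pressure, and a star of equal mass with a larger radius. The mass gap is explicit, and exceeds 4% when the compactness is at least 0.3. A converse bound shows that the deficit is of second post-Newtonian order. The ADM mass used in earlier work contains a first-order scalar term, which explains its excess at low density, but we show that it too can fall below the general relativistic value.

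## I. Introduction

Entangled relativity couples matter to curvature multiplicatively and has no free parameter at the classical level [1,2]. Its additional scalar degree of freedom is not sourced by dust. If the on-shell Lagrangian of a fluid is $\mathcal L_m=-\rho$, the scalar is sourced by pressure, so that neutron stars differ from those of general relativity.

Arruga, Rousselle and Minazzoli [3] integrated the Tolman-Oppenheimer-Volkoff (TOV) equations of the theory for the polytrope $P\propto\rho^{5/3}$. They reported masses higher than in general relativity, by up to about 8%, at a given central density or radius. They also cautioned that their masses were not directly observable. Later work gave the exterior solution and its geodesics [4], the variation of the scalar field in compact stars [5], and the exact post-Newtonian parameters and dipolar radiation [6]. These studies treat the stellar interior numerically. To our knowledge, no comparison of masses valid for a general equation of state is available.

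The sign of the effect cannot be read off from other scalar-tensor theories. Spontaneous scalarization can raise the maximum mass [7], whereas a Brans-Dicke coupling was found to lower it for incompressible stars [8]. The closest analytical result is the extension of Buchdahl's inequality [9] by Tsuchida, Kawamura and Watanabe [10]. It bounds the compactness, but does not compare stars made of the same matter in two theories.

In this paper we make that comparison in the full nonlinear theory. Theorem 1 shows that entangled relativity always supports less Keplerian mass than general relativity. Theorem 2 bounds the deficit from the other side. Theorem 3 shows that the excess reported in [3] does not extend to all equations of state, even for the ADM mass used there.

We use the classical methods of monotone iteration and sweeping [11]. The new step is to turn a star of entangled relativity, including the energy of its scalar field, into a supersolution and a subsolution of the ordinary TOV equations. No numerical integration is used.

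## II. Field equations

We set the speed of light and the asymptotic value of Newton's constant to one. The action of entangled relativity is proportional to $\int d^4x\sqrt{-g}\,\mathcal L_m^2/\mathcal R$, where $\mathcal R$ is the Ricci scalar. As in [3], we work with its dilaton form

$$
S\propto\int d^4x\sqrt{-g}\left[\frac{\phi\,\mathcal R}{16\pi}+\sqrt\phi\,\mathcal L_m\right],\tag{1}
$$

and we treat the outside of the star in the vacuum limit. The field equations are

$$
\begin{gathered}
\mathcal R_{ab}-\tfrac12\mathcal R g_{ab}=\frac{8\pi T_{ab}}{\sqrt\phi}+\frac{(\nabla_a\nabla_b-g_{ab}\Box)\phi}{\phi},\\
\frac{3\Box\phi}{\phi}=\frac{8\pi(T-\mathcal L_m)}{\sqrt\phi},\qquad
\nabla_b\big(\sqrt\phi\,T^{ab}\big)=\mathcal L_m\nabla^a\sqrt\phi .
\end{gathered}\tag{2}
$$

Matter is a perfect fluid with total energy density $\rho$, pressure $P$ and $\mathcal L_m=-\rho$. This choice corresponds to a conserved rest mass [3]. The alternative $\mathcal L_m=T$ gives the stars of general relativity.

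Define

$$
\tilde g_{ab}=\phi\,g_{ab},\qquad \psi=\tfrac32\ln\phi,\qquad G=e^{-\psi}.\tag{3}
$$

The usual conformal transformation turns the first two equations of (2) into

$$
\tilde{\mathcal R}^a{}_b-\tfrac12\tilde{\mathcal R}\,\delta^a_b=8\pi G\,T^a{}_b+\tfrac23\Big[\tilde\nabla^a\psi\tilde\nabla_b\psi-\tfrac12\delta^a_b(\tilde\nabla\psi)^2\Big],\qquad \tilde\Box\psi=12\pi GP.\tag{4}
$$

The function $G$ therefore acts as a local gravitational coupling. Throughout, $T^a{}_b$, $\rho$ and $P$ are those of the original frame, where the equation of state is imposed.

## III. TOV equations

### A. Equations for the metric, the pressure and the scalar field

We write

$$
d\tilde s^2=-e^{2U}dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1-\frac{2m(r)}{r},\tag{5}
$$

and, with a prime for $d/dr$,

$$
\Lambda=\frac{e^U}{\sqrt f},\qquad \varepsilon=\frac{f\psi'^2}{24\pi},\qquad K=r^2e^U\sqrt f\,U',\qquad Q=r^2e^U\sqrt f\,\psi'.
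$$

Here $\varepsilon$ is the energy density of the scalar field, $K$ is the Komar mass and $Q$ is the scalar flux. Equations (2) and (4) give

$$
m'=4\pi r^2(G\rho+\varepsilon),\tag{6}
$$

$$
U'=\frac{m+4\pi r^3(GP+\varepsilon)}{r(r-2m)},\tag{7}
$$

$$
P'=-(\rho+P)U',\tag{8}
$$

$$
Q'=12\pi r^2\Lambda GP.\tag{9}
$$

This is the system of [3] in other variables. By substitution and differentiation one finds

$$
\frac{\Lambda'}{\Lambda}=\frac{4\pi r}{f}\,(G\rho+GP+2\varepsilon),\tag{10}
$$

$$
K=\Lambda\big[m+4\pi r^3(GP+\varepsilon)\big],\qquad K'=4\pi r^2\Lambda G(\rho+3P),\tag{11}
$$

$$
4\pi r^2\varepsilon=\frac{Q\psi'}{6\Lambda},\qquad \varepsilon'=GP\psi'-2\varepsilon U'-\frac{4\varepsilon}{r}.\tag{12}
$$

A *star* is a solution with a regular center and $f>0$, whose pressure falls from $P_c>0$ to zero at a finite radius $r=R$. Outside, $\rho=P=0$, and $U,\psi\to0$ at infinity. A subscript $s$ marks values at the surface. If $\rho$ has jumps, the differential equations hold almost everywhere.

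### B. Exterior solution and definitions of the mass

Outside the star, $K$ and $Q$ are constant. We write

$$
K=M,\qquad Q=\alpha M,\qquad \beta=\sqrt{1+\alpha^2/3},\qquad \tau=-U,\qquad v=\frac{Me^{\tau}}{r}=r\sqrt f\,U'.
$$

Equation (7) becomes

$$
(\sqrt f+v)^2=1+\beta^2v^2.\tag{13}
$$

Since $dv/d\tau=v+\sqrt f$, it integrates to

$$
v=\frac{\sinh\beta\tau}{\beta},\qquad \sqrt f=\cosh\beta\tau-v,\qquad G=e^{\alpha\tau}.\tag{14}
$$

This is Just's solution [12], which was applied to entangled relativity in [4]. At infinity, $m\to M$ and $\Lambda\to1$.

Neutral test particles and light follow geodesics of $\tilde g$ (see Sec. VIII of [4]). The mass that enters Kepler's third law, and the leading-order light deflection and Shapiro delay, is therefore $M$. We call it the *Keplerian mass*, or simply the mass. It is the tensor mass of scalar-tensor theory [13].

The radius and the ADM mass in [3] refer to the metric $g$. Its areal radius is $\varrho=G^{1/3}r$, and outside the star $g^{\varrho\varrho}=(\sqrt f-\alpha v/3)^2$. Hence

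$$
R_*=G_s^{1/3}R,\qquad \mathfrak M_{ADM}=\lim_{\varrho\to\infty}\frac\varrho2\,(1-g^{\varrho\varrho})=\Big(1+\frac\alpha3\Big)M.\tag{15}
$$

We define the compactness as $C=M/R_*$.

### C. General relativity in the mass coordinate

In general relativity, take the enclosed mass $\mu\in[0,M_0]$ as the independent variable. Given an equation of state $\rho(P)$ and a continuous pressure profile $p(\mu)$, positive for $\mu<M_0$, set

$$
x_p(\mu)^3=\frac3{4\pi}\int_0^\mu\frac{d\nu}{\rho(p(\nu))},\qquad
F_p=\frac{\mu/(4\pi x_p^3)+p}{x_p-2\mu},\qquad
\chi(P)=\int_0^P\frac{\rho\,dP}{\rho+P}.\tag{16}
$$

The function $x_p$ is the areal radius. The TOV equations for a star of mass $M_0$ are equivalent to

$$
\chi(p(\mu))=\int_\mu^{M_0}F_p\,d\nu,\qquad 2\mu<x_p(\mu)<\infty\quad\text{for }0<\mu\le M_0.\tag{17}
$$

We call $p$ a *supersolution* if (17) holds with $\ge$ in place of the equality.

When $\rho(P)$ is nondecreasing, this problem preserves order. If $q\le p$ and $x_p>2\mu$, then $x_q\ge x_p$ and $F_q\le F_p$.

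## IV. Analytical estimates and results

### A. Equation of state

On the range $0<P\le P_c$ we assume the following.

- **(H1)** $\rho(P)$ is positive and nondecreasing.
- **(H2)** $P\le\rho$.
- **(H3)** $P/\rho^{4/3}\to0$ as $P\to0$.

Jumps of $\rho$, that is, first-order phase transitions, are allowed, and we take $\rho$ to be right-continuous. Condition (H2) holds for all causal matter. Condition (H3) holds for self-bound matter and for any low-density polytropic exponent above $4/3$. The polytrope of [3] satisfies all three conditions over the whole density range studied there.

We use the notation

$$
w=\sup_{0<P\le P_c}\frac P\rho\le1,\qquad h(P)=\int_0^P\frac{dP}{\rho+P},\qquad h_c=h(P_c).\tag{18}
$$

The enthalpy $h$ is finite by (H3). Equation (8) gives $h_c=U(R)-U(0)$.

The following lemma is proved by monotone iteration in Appendix A.

**Lemma.** *Let $p$ be a supersolution on $[0,M_0]$. Then general relativity has a star of mass $M_0$ whose profile $\bar p$ satisfies $\chi(\bar p(\mu))\le\int_\mu^{M_0}F_p\,d\nu$. Its radius is at least $x_p(M_0)$.*

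### B. Scalar field normalisation

For any constant $\ell>0$, Eqs. (6)–(9) are invariant under $(r,m,G)\to(\ell r,\ell m,G/\ell^2)$, with $P$ and $U$ unchanged. A solution computed from an arbitrary central value of $\phi$ can thus be rescaled so that $\phi\to1$ at infinity.

In the original frame, multiplying $\phi$ by a constant $A$ multiplies lengths by $A^{1/4}$. This can also be seen directly from the first equation of (2). If the unnormalised field tends to $\phi_\infty$, radii and masses must therefore be multiplied by $\phi_\infty^{-1/4}$.

Section IV C of the arXiv version of [3] prints the opposite exponent for the radius. We have not examined the accompanying code, so we do not know whether its figures are affected. Nothing below relies on them.

### C. Scalar field behavior

*A monotonicity formula.* By (9) and (10), $G$ decreases to 1 and $\Lambda$ increases to 1. Comparing (9) with (11) and with (6) gives, for all $r>0$,

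$$
\frac{\psi'}{U'}=\frac QK\le\frac{3w}{1+3w}\le\frac34,\qquad Q\le3\Lambda\int_0^r4\pi r^2G\rho\,dr\le3\Lambda m.\tag{19}
$$

In particular $0<\alpha\le3/4$. From (6), (12) and (19) we obtain

$$
\big(\sqrt G\,m\big)'=4\pi r^2G^{3/2}\rho-\frac{\sqrt G\,m\,\psi'}{2}\Big(1-\frac{Q}{3\Lambda m}\Big)\le4\pi r^2G^{3/2}\rho.\tag{20}
$$

The decrease of the factor $\sqrt G$ thus always outweighs the energy that the scalar field adds to $m$. Outside the star $\sqrt G\,m$ decreases to $M$, so that

$$
\hat M\equiv\sqrt{G_s}\,m(R)=M\exp\left[\frac\alpha2\int_0^{\tau_s}\Big(1-\frac Q{3\Lambda m}\Big)d\tau\right].\tag{21}
$$

*A lower bound on the scalar charge.* Equations (9) and (11) give

$$
(1-\alpha)M=\int_0^R4\pi r^2\Lambda G\rho\,dr\le\int_0^R\Lambda\,m'\,dr .
$$

Inside the star, (10) implies $\Lambda'/\Lambda\ge m'/(R-2m)$. Integrating inward from the surface gives $\Lambda\le e^{-\tau_s}(1-2m/R)^{-1/2}$. Therefore

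$$
(1-\alpha)M\le\frac{2m(R)\,e^{-\tau_s}}{1+\sqrt{f_s}}.
$$

We have $m(R)\le M$, and $\sqrt{f_s}\ge e^{-\tau_s}$ because $\Lambda\le1$. It follows that

$$
\alpha\ge\tanh(\tau_s/2).\tag{22}
$$

*The gap in terms of the compactness.* From (14) and (15),

$$
2C=e^{(\beta-1-\alpha/3)\tau_s}\,\frac{1-e^{-2\beta\tau_s}}{\beta}\le1-e^{-2\tau_s},\tag{23}
$$

where we used $1\le\beta\le1+\alpha/3$. Define

$$
z=\min\Big\{\frac1{\sqrt{1-2C}}-1,\;2\Big\},\qquad \Delta(C)=\frac{2z}{5(z+2)}\ln(1+z).\tag{24}
$$

Equations (22) and (23) then give $\tau_s\ge\ln(1+z)$ and $\alpha\ge z/(z+2)$.

Outside the star, (11) and (12) give $\Lambda m=M(1-\alpha^2rU'/6)$. For $\tau\le\ln3$ we also have

$$
rU'=\frac1{\beta\coth\beta\tau-1}\le\frac1{\coth\tau-1}\le4 .
$$

On this range of $\tau$, therefore,

$$
\frac\alpha2\Big(1-\frac Q{3\Lambda m}\Big)\ge J(\alpha)\equiv\frac\alpha2\Big(1-\frac{\alpha}{3-2\alpha^2}\Big).
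$$

For $\alpha\le1/2$ one has $J\ge2\alpha/5$. On $[1/2,3/4]$ the function $J$ is concave, with end values $1/5$ and $9/40$, so $J\ge1/5$ there. In both cases $J\ge2z/[5(z+2)]$.

The integrand in (21) is nonnegative everywhere. Keeping only the range $0\le\tau\le\ln(1+z)$, we get

$$
\hat M\ge e^{\Delta(C)}M>M.\tag{25}
$$

*A Buchdahl inequality.* We follow [9,10]. The monotonicity of the total density is a hypothesis in [10], but here it follows from (H1) and (H2). Indeed, (12) gives $(G\rho+\varepsilon)'\le G(P-\rho)\psi'\le0$, and any jumps are downward.

Hence $m/r^3$ is nonincreasing, so $f\le1-(1-f_s)r^2/R^2$ inside the star. Moreover, by (11),

$$
\Big(\frac K{r^3}\Big)'=\frac{\Lambda}{r^4}\big(4\pi r^3G\rho-3m-12\pi r^3\varepsilon\big)\le0 .
$$

Thus $(e^U)'\ge Mr/(R^3\sqrt f)$. Integrating from $0$ to $R$ and using (14) yields

$$
k\equiv\frac{v_s}{1+\sqrt{f_s}}=\frac1{\beta\coth(\beta\tau_s/2)-1}\le1-e^{-h_c}.\tag{26}
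$$

The inequality $\coth u\le1/u+u/3$ shows that $k\ge\tau_s/2$ whenever $\tau_s\le2$. At fixed $\beta$, $k$ increases with $\tau_s$, and (26) requires $k<1$. So $\tau_s<2$, and

$$
\tau_s\le2h_c.\tag{27}
$$

### D. Mass and radius comparison

**Theorem 1.** *Assume (H1)–(H3). Consider a star of entangled relativity with central pressure $P_c$, mass $M$, radius $R_*$ and compactness $C$. For every $M_0$ with*

$$
0<M_0\le e^{\Delta(C)}M,
$$

*general relativity has a star with the same equation of state, with mass $M_0$, and with*

$$
P_c^{GR}<P_c,\qquad R_{GR}>\Big(\frac{M_0}{M}\Big)^{1/3}R_*.\tag{28}
$$

*Proof.* We prove this for all $M_0\le\hat M$, which suffices by (25).

*Step 1: a criterion for a supersolution.* Let $\lambda(r)$ be positive, continuous and nonincreasing on $[0,R]$. Define a mass coordinate and a pressure profile by

$$
\mu(r)=\int_0^r4\pi r^2\rho\,\lambda^3\,dr,\qquad p(\mu(r))=P(r).\tag{29}
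$$

Suppose that

$$
\lambda^2\le G,\qquad \mu\le\lambda m\qquad\text{on }[0,R].\tag{30}
$$

Then $x_p^3=\int_0^r3r^2\lambda^3dr\ge\lambda^3r^3$, and so $x_p-2\mu\ge\lambda(r-2m)>0$. It follows that

$$
\mu'F_p\le\rho\,\frac{m+4\pi r^3\lambda^2P}{r(r-2m)}<\rho\,U'=-\frac{d\chi(P)}{dr}\qquad(0<r<R).\tag{31}
$$

The second inequality is strict because $\varepsilon>0$ in (7). Integrating (31) up to the surface shows that $p$ is a supersolution of total mass $\mu(R)$, with $\int_0^{\mu(R)}F_p\,d\nu<\chi(P_c)$.

*Step 2: the choice of $\lambda$.* For $r_1\in[0,R]$ put

$$
\lambda(r)^3=G(r)\,\sqrt{\min\{G(r),G(r_1)\}}.\tag{32}
$$

This function is nonincreasing and satisfies $\lambda^2\le G$.

For $r_1=R$ we have $\mu(R)=\sqrt{G_s}\int_0^R4\pi r^2G\rho\,dr<\hat M$. For $r_1=0$ we have $\mu(R)=\int_0^R4\pi r^2G^{3/2}\rho\,dr\ge\hat M$, by (20). By continuity we can choose $r_1$ so that $\mu(R)=\hat M$.

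It remains to check that $\mu\le\lambda m$. For $r\le r_1$, we have $\mu\le\sqrt{G(r_1)}\,m\le\lambda m$. For $r\ge r_1$, we have $\lambda=\sqrt G$, and (20) says that $\lambda m-\mu$ is nonincreasing. This difference vanishes at $R$, so it is nonnegative. Hence (30) holds.

*Step 3: conclusion.* Let $\theta=M_0/\hat M\le1$. Replacing $\lambda$ by $\theta^{1/3}\lambda$ multiplies $\mu$ by $\theta$ and preserves (30). The Lemma then gives a star of general relativity with mass $M_0$ and central pressure below $P_c$. Its radius satisfies

$$
R_{GR}^3\ge\theta\,G_s^{3/2}R^3=\frac{M_0}{m(R)}R_*^3>\frac{M_0}{M}R_*^3 .\qquad\blacksquare
$$

The theorem has three consequences.

*Maximum mass.* Let $M^{GR}_{\max}$ be the supremum of the masses in general relativity for the given equation of state. Every star of entangled relativity, stable or not, obeys

$$
M\le e^{-\Delta(C)}\,M^{GR}_{\max}.\tag{33}
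$$

The guaranteed gap $e^{\Delta}-1$ is 1.3% for $C=0.2$, 2.4% for $C=0.25$ and 4.2% for $C=0.3$.

*Given central density.* Call a star a *record star* if no star of the same theory with a lower central pressure is heavier. This covers the whole branch from zero pressure up to the first mass maximum. For an equation of state that also describes white dwarfs, it covers the rising neutron star branch above the white dwarf maximum mass.

If the general relativistic star with central pressure $P_c$ is a record star, Theorem 1 gives

$$
M(P_c)\le e^{-\Delta(C)}M_{GR}(P_c)<M_{GR}(P_c).\tag{34}
$$

*Given mass.* Taking $M_0=M$ shows that each star of entangled relativity is strictly smaller than some general relativistic star of the same mass and lower central pressure.

### E. Size of the mass deficit

**Theorem 2.** *Assume (H1)–(H3), and let $\rho(P)$ be locally Lipschitz for $P>0$. Consider a star of general relativity with mass $M_{GR}$ and central pressure $P_c$. Then entangled relativity has a star with central pressure at most $P_c$ and mass*

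$$
M>e^{-15wh_c/2}\,M_{GR}.\tag{35}
$$

*Proof.* By Appendix B, entangled relativity has exactly one star for each central pressure $y\in(0,P_c]$, and it depends continuously on $y$. For each of these stars we use (29) with the constant

$$
\lambda^2=G_s\,e^{3wh_c},
$$

where $w$ and $h_c$ are evaluated at $P_c$. Write $m_0=\int_0^r4\pi r^2\rho\,dr$, so that $\mu=\lambda^3m_0$ and $x_p=\lambda r$. Call the resulting profile $p_y$ and its total mass $M_y$, and extend $p_y$ by zero beyond $M_y$.

*Step 1: $p_y$ is a subsolution.* By (6) and (12),

$$
(m+4\pi r^3\varepsilon)'=Gm_0'-4\pi r^3PG'-8\pi r^3\varepsilon U'\le G(0)\,m_0'-3w\,m_0\,G',
$$

where we used $4\pi r^3P\le4\pi r^3w\rho\le3wm_0$. Put $d=\ln[G(0)/G_s]$. By (19), $(1+3w)d\le3wh_c$. Integration therefore gives

$$
m+4\pi r^3\varepsilon\le m_0\,G(0)\big[1+3w(1-e^{-d})\big]\le m_0\,G_s\,e^{(1+3w)d}\le\lambda^2m_0 .
$$

We also have $G\le\lambda^2$. Wherever $x_p>2\mu$, that is, wherever $r>2\lambda^2m_0$, Eq. (7) now yields

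$$
-\frac{d\chi(P)}{dr}=\rho\,U'\le\rho\,\frac{\lambda^2(m_0+4\pi r^3P)}{r(r-2\lambda^2m_0)}=\mu'F_{p_y}.\tag{36}
$$

*Step 2: $M_y\to0$ as $y\to0$.* Let $X=\lambda R$. Since $U'\ge G_sm_0/r^2$, we have $-dp_y/d\mu\ge e^{-3wh_c}\mu/(4\pi X^4)$. Hence

$$
p_y(\mu)\ge e^{-3wh_c}\,\frac{M_y(M_y-\mu)}{8\pi X^4}.
$$

Define $\eta(y)=\sup_{0<P\le y}P^{3/4}/\rho$, which tends to zero with $y$ by (H3). Then

$$
X^3\le\frac{3\eta(y)}{4\pi}\int_0^{M_y}p_y^{-3/4}d\mu\le\text{const}\times\eta(y)\,X^3M_y^{-1/2},
$$

with a constant independent of $y$. Thus $M_y\le\text{const}\times\eta(y)^2\to0$.

*Step 3: sweeping.* Let $\bar p$ be the profile of the given general relativistic star. Suppose that $M_y<M_{GR}$ for all $y\in(0,P_c]$, and let $Y$ be the set of those $y$ for which $p_y\le\bar p$.

By Step 2, $Y$ contains all small $y$. By continuity, it is closed in $(0,P_c]$.

For $y\in Y$, order preservation gives $x_{p_y}\ge x_{\bar p}>2\mu$ on $(0,M_y]$, so (36) applies. For $\mu\le M_y$ we obtain

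$$
\chi(p_y(\mu))\le\int_\mu^{M_y}F_{p_y}d\nu\le\int_\mu^{M_y}F_{\bar p}\,d\nu=\chi(\bar p(\mu))-\chi(\bar p(M_y)).\tag{37}
$$

Since $\bar p(M_y)>0$, the difference $\bar p-p_y$ has a positive lower bound on an interval $[0,M_1]$ with $M_y<M_1<M_{GR}$. Hence $Y$ is also open, and $Y=(0,P_c]$.

For $y=P_c$, however, $p_y(0)=\bar p(0)$, which contradicts (37). So $M_y\ge M_{GR}$ for some $y$. For that star, $G_sm_0(R)<m(R)<M$ gives

$$
M_{GR}\le e^{9wh_c/2}G_s^{3/2}m_0(R)<e^{9wh_c/2}\,e^{\alpha\tau_s/2}M .
$$

Finally, $\alpha\tau_s/2\le3wh_c$ by (19) and (27). $\blacksquare$

Under the hypotheses of Theorem 2, suppose that the stars with central pressure $P_c$ are record stars in both theories. The two theorems then combine into

$$
\boxed{\;\Delta(C)\le\ln\frac{M_{GR}(P_c)}{M(P_c)}<\frac{15}{2}\,w\,h_c\;}\tag{38}
$$

In weak fields $\Delta\simeq C^2/5$, while $w$ and $h_c$ are each of first post-Newtonian order. Both bounds are thus of second order.

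A perturbative calculation for constant density gives an independent check. Choose units with $4\pi\rho/3=1$, so that $C\simeq R^2$ and $P\simeq\rho(R^2-r^2)/2$. Equation (9) gives

$$
G-1\simeq\tfrac98R^4-\tfrac34R^2r^2+\tfrac9{40}r^4 .
$$

At fixed $R$, this raises the mass by the fraction $\tfrac{27}{35}C^2$. Keeping $h_c\simeq\int_0^Rm\,dr/r^2$ fixed requires $\delta R/R=-\tfrac{261}{560}C^2$. The net result is

$$
\frac{M}{M_{GR}}\simeq1-\frac{351}{560}\,C^2 .
$$

Since $w\simeq h_c\simeq C/2$, Eq. (38) requires this coefficient to lie between $1/5$ and $15/8$, and it does.

### F. ADM mass comparison

By (15) and (22), $\mathfrak M_{ADM}$ exceeds $M$ by a term of at least first order in $C$. Wherever (38) applies, Eqs. (19) and (22) give

$$
\Big(1+\frac{z}{3(z+2)}\Big)e^{-15wh_c/2}<\frac{\mathfrak M_{ADM}}{M_{GR}}<1+\frac{w}{1+3w}\le\frac54.\tag{39}
$$

At low density, the polytrope of [3] reduces in both theories to the Lane-Emden solution of index $3/2$. In that limit the mass increases with $P_c$, and $w$, $h_c$ and $C$ are all of the same order. The left side of (39) then exceeds one. This recovers the sign found in [3] at low density, and shows that the excess comes entirely from the scalar term $\alpha M/3$.

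In strong fields, even this term can fail to make up the deficit.

**Theorem 3.** *For constant density and $0.91\le P_c/\rho\le1$, one has $\mathfrak M_{ADM}<M_{GR}$ at equal density and central pressure.*

*Proof.* Let $L^2=3/(8\pi\rho)$ and $\sigma_0=(\rho+P_c)/(\rho+3P_c)$. On the stated range, $1/2\le\sigma_0<e^{-2/3}$. The interior Schwarzschild solution has

$$
M_{GR}=\frac L2(1-\sigma_0^2)^{3/2},\qquad 1-e^{-h_c}=\frac{1-\sigma_0}{2\sigma_0}.
$$

For the star of entangled relativity, define $\sigma\in(0,1)$ by $k=(1-\sigma)/(2\sigma)$. We use four inequalities.

1. Equation (26) gives $\sigma\ge\sigma_0$.
2. Equation (13) gives $2v_s\sqrt{f_s}\ge1-f_s$, hence $\sqrt{f_s}\ge\sigma$.
3. Since $\beta\coth(\beta\tau_s/2)\ge\coth(\tau_s/2)$, we have $k\le(e^{\tau_s}-1)/2$, hence $e^{-\tau_s}\le\sigma$.
4. Since $m(R)\ge G_sR^3/(2L^2)$, we have $R\le Le^{-\alpha\tau_s/2}\sqrt{1-f_s}$.

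The function $(1+u)\sqrt{1-u^2}$ decreases for $u\ge1/2$. Therefore

$$
M=Re^{-\tau_s}k\,(1+\sqrt{f_s})\le L\,\sigma^{1+\alpha/2}\,k\,(1+\sigma)\sqrt{1-\sigma^2}=\frac L2\,\sigma^{\alpha/2}(1-\sigma^2)^{3/2}.
$$

At fixed $\alpha\le3/4$, the last expression decreases for $\sigma\ge1/2$. So $M\le\sigma_0^{\alpha/2}M_{GR}$, and

$$
\mathfrak M_{ADM}\le\Big(1+\frac\alpha3\Big)e^{-\alpha/3}M_{GR}<M_{GR}.\qquad\blacksquare
$$

These stars satisfy $P\le\rho$, although incompressible matter is not causal. We have not determined whether the same reversal occurs for the polytrope of [3].

### G. Discussion on tests of the theory

The authors of [3] raised, with reservations, the possibility that entangled relativity could help to explain heavy neutron stars. Equation (33) excludes this for non-rotating stars with a given equation of state. If that equation of state cannot support a certain Keplerian mass in general relativity, it cannot do so in entangled relativity.

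For the same reason, any general relativistic upper mass bound for a class of equations of state obeying (H1)–(H3) also holds in entangled relativity. This includes causal bounds of the Rhoades-Ruffini type [14].

Two qualifications from [3] remain. The relation $\rho(P)$ is assumed to be the same in both theories, although the non-minimal coupling might alter nuclear physics. Also, measured masses should come from timing models fitted within the theory, including the dipolar radiation discussed in [6].

## V. Conclusion

For $\mathcal L_m=-\rho$ and any equation of state obeying (H1)–(H3), every static spherical star of entangled relativity is lighter than some general relativistic star with a lower central pressure. The gap is at least an explicit function of the compactness. Up to the first mass maximum of general relativity, stars are therefore lighter in entangled relativity at each central density. The deficit is of second post-Newtonian order, and the opposite sign of the ADM mass difference at low density is due to the scalar charge.

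We do not claim that the constants in (38) are optimal. Theorem 1 applies on every branch, but the comparison at equal central density is proved only for record stars. Rotating stars remain to be studied.

## Appendix A: Existence of a star below a supersolution

Let $p$ be a supersolution on $[0,M_0]$. For profiles $q\le p$, define $\mathcal Tq$ by

$$
\chi(\mathcal Tq(\mu))=\int_\mu^{M_0}F_q\,d\nu .
$$

By Sec. III C, the map $\mathcal T$ is well defined and preserves order, and $\mathcal Tp\le p$. Since $\chi(P)\le P$, we also have

$$
\mathcal Tq(\mu)\ge\int_\mu^{M_0}\frac{\nu\,d\nu}{4\pi x_q^4}.\tag{A1}
$$

We first construct a lower barrier. Applying (A1) to $p$ gives $p(\mu)\ge M_0(M_0-\mu)/[8\pi x_p(M_0)^4]$. Hence $q=\delta\,(1-\mu/M_0)$ lies below $p$ for small $\delta>0$. With $\eta=\sup_{0<P\le\delta}P^{3/4}/\rho$,

$$
x_q^3\le\frac{3\eta}{4\pi\delta^{3/4}}\int_0^\mu\Big(1-\frac\nu{M_0}\Big)^{-3/4}d\nu\le\frac{3\eta\,\mu}{\pi\delta^{3/4}} .
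$$

Equation (A1) then gives

$$
\mathcal Tq\ge\frac{M_0^{2/3}}{4\pi}\Big(\frac{\pi}{3\eta}\Big)^{4/3}q .
$$

By (H3), $\eta\to0$ as $\delta\to0$. So $\mathcal Tq\ge q$ for small $\delta$.

The iterates $\mathcal T^np$ thus decrease and stay above $q$. They converge to a profile $\bar p$ with $q\le\bar p\le\mathcal Tp$. By the right-continuity of $\rho$ and monotone convergence, their radius functions converge to $x_{\bar p}$, and $x_p\le x_{\bar p}\le x_q<\infty$.

Dominated convergence, with majorant $F_p$, gives $\bar p=\mathcal T\bar p$. Hence $\bar p$ is continuous, positive for $\mu<M_0$ and zero at $M_0$, and it solves (17). This proves the Lemma.

## Appendix B: The family of stars in entangled relativity

We assume the hypotheses of Theorem 2 and regard $\rho$ and $P$ as functions of $h$. We first set $\psi(0)=0$, and normalise at the end.

*The center.* Put $A=m/r^3$ and $B=\sqrt f\,\psi'/r$, so that $f=1-2r^2A$ and $\varepsilon=r^2B^2/(24\pi)$. Equations (6)–(9) become

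$$
A(r)=4\pi\int_0^1u^2\,(G\rho+\varepsilon)(ru)\,du,\qquad
B(r)=12\pi e^{h(r)}\int_0^1u^2\,\frac{e^{-h}GP}{\sqrt f}(ru)\,du,
$$

$$
h(r)=h(0)-\int_0^r\frac{A+4\pi(GP+\varepsilon)}{f}\,r\,dr,\qquad
\psi(r)=\int_0^r\frac{B}{\sqrt f}\,r\,dr .
$$

On $[0,r_0]$, the dependence of $(A,B)$ on $(h,\psi)$ has a bounded Lipschitz constant. All other Lipschitz constants of the right sides are $O(r_0^2)$. For small $r_0$, the system is therefore a contraction in a supremum norm that gives $(A,B)$ a small enough weight. It has a unique regular local solution, which depends continuously on $h(0)$.

*Continuation.* While $h>0$, Eq. (19) gives $e^{-3h_c/4}\le G\le1$. Equation (12) gives $\varepsilon'\le-P_cG'$, hence $\varepsilon\le P_c$. So $r-2m$ is Lipschitz on bounded intervals.

If $r-2m$ reached zero at some $r_2>0$, then (7) would give $U'\ge\text{const}/(r_2-r)$ near $r_2$. This contradicts $\int U'dr\le h_c$. The solution therefore either reaches $h=0$ with $f>0$, or exists for all $r$ with $h>0$.

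*Finite radius.* We exclude the second case by an argument of the type given by Ramming and Rein [15]. Since $G$ is bounded below, $m\ge\text{const}\times\rho r^3$. Hence $-P'/\rho^2\ge\text{const}\times r$, and

$$
r^2\le\text{const}\times\int_{P(r)}^{P_c}\frac{dP}{\rho^2}.
$$

This forces $P\to0$ as $r\to\infty$, and then $r=o(P^{-1/4})$ by (H3).

On the other hand, $h(r)\ge\int_r^\infty m\,dr/r^2\ge\text{const}/r$ for large $r$, while $h=o(P^{1/4})$ by (H3). Thus $1/r=o(P^{1/4})$, which is a contradiction.

*Continuity.* Away from the center, take $h$ as the independent variable, as in [16]. The right sides are continuous in $h$ down to $h=0$, and smooth in the other unknowns. The solution therefore depends continuously on the central pressure up to the surface.

Equation (14) extends it to infinity, and the rescaling of Sec. IV B normalises it. Both operations are continuous in the surface data. In particular, the mass $M_y$ and the monotone profile $p_y$ of Sec. IV E depend continuously on $y$, the latter uniformly in $\mu$.
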